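\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[The full H\"older interpolative gap bound]{The full H\"older interpolative gap bound for parabolic double phase systems without regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient higher integrability for parabolic double phase systems with exponents $\frac{2n}{n+2}<p\leq q\leq p+\frac{\alpha}{1-\gamma}$, where $\alpha$ and $\gamma$ measure the spatial regularity of the modulating coefficient and of the solution. There is no further restriction on $q-p$, the solution need only have finite energy, and the coefficient is merely measurable in time. Non-positive values of $\gamma$ are allowed and give the gap bounds for bounded and for $L^s$ solutions. A counterexample shows that the bound is optimal when $\gamma\geq0$ and $(1-\gamma)(p-1)\leq n-1$.
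\end{abstract}
\maketitle

\section{\bf Introduction}\label{sec1}
This paper concerns the parabolic double phase system
\begin{equation}\label{eq:main}
u_t-\dv\mathcal A(z,Du)=-\dv\left(|F|^{p-2}F+a(z)|F|^{q-2}F\right)\quad\text{in }\Omega_T\coloneqq\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\mr^n$ is open and bounded, $n\geq2$, the unknown $u$ takes values in $\mr^N$ with $N\geq1$, and $a:\Omega_T\to[0,\infty)$ is a bounded Borel function. With
$$
H(z,\varkappa)\coloneqq\varkappa^p+a(z)\varkappa^q,\qquad z=(x,t),\quad\varkappa\geq0,
$$
we suppose that $H(\cdot,|F|)\in L^1(\Omega_T)$ and that the Carath\'eodory map $\mathcal A:\Omega_T\times\mr^{Nn}\to\mr^{Nn}$ obeys
\begin{equation}\label{eq:structure}
\mathcal A(z,\xi)\cdot\xi\geq\nu H(z,|\xi|),\qquad|\mathcal A(z,\xi)|\leq L\left(|\xi|^{p-1}+a(z)|\xi|^{q-1}\right)
\end{equation}
with $0<\nu\leq L<\infty$. The prototype is $\mathcal A(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi$.

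The stationary energy $\int H(x,|Du|)\,dx$ goes back to Zhikov \cite{Zh86,Zh95} and is a basic example of $(p,q)$-growth in the sense of Marcellini \cite{Ma89}. For $a\in C^{0,\alpha}$, its minimizers are regular if $q/p\leq1+\alpha/n$, see \cite{ELM,CM1,BCM}. Prior information on the minimizer widens this range. It becomes $q\leq p+\frac{s\alpha}{n+s}$ for minimizers in $L^s$ \cite{Ok}, $q\leq p+\alpha$ for bounded minimizers \cite{CM2,BCM}, and $q<p+\frac{\alpha}{1-\gamma}$ for minimizers in $C^{0,\gamma}$ \cite{BCM}.

For parabolic systems with $p$-growth, gradient higher integrability is due to Kinnunen-Lewis \cite{KL}. Kim-Kinnunen-Moring \cite{KKM} proved it for \eqref{eq:main} when $p\geq2$, $a\in C^{\alpha,\frac\alpha2}(\Omega_T)$ and $q\leq p+\frac{2\alpha}{n+2}$, and Kim-Kinnunen-S\"arki\"o \cite{KKS} reached finite energy solutions in that range. For solutions with $Du\in L^q$, Kim-Oh \cite{KO1} obtained the bounds $q\leq p+\frac{s\alpha}{n+s}$ if $u\in C(0,T;L^s)$ and $q\leq p+\alpha$ if $u$ is bounded. The second bound was also found by Chlebicka-Garain-Kim \cite{CGK}. The singular range is studied in \cite{KS,KO2}, and Orlicz type growth in \cite{HO,KOS}.

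Two results are available for H\"older continuous solutions, both for scalar equations with $p\geq2$ and $F=0$. Oh \cite{Oh1} proved higher integrability if $Du\in L^q(\Omega_T)$ and
\begin{equation}\label{eq:Oh}
u\in C^{\gamma,\frac\gamma2}(\Omega_T),\quad a\in C^{\alpha,\frac\alpha2}(\Omega_T),\quad q\leq p+\frac{\alpha}{1-\gamma},\quad q<p+1.
\end{equation}
That paper leaves open whether $q<p+1$ and $Du\in L^q$ can be dropped. Sen-Siltakoski \cite{SS} treated finite energy solutions with
\begin{equation}\label{eq:SS}
u\in C^{\gamma,\frac\gamma q}_{\rm loc}(\Omega_T),\qquad q\leq p+\frac{q\alpha}{q-2\gamma}.
\end{equation}
They allow every $\alpha>0$, by imposing a space-time version of \eqref{eq:a} below, and they require $a$ to be almost monotone along a fixed space-time direction. For $\gamma>0$ and $q>2$ one has $\frac{q\alpha}{q-2\gamma}<\frac{\alpha}{1-\gamma}$, and the difference is attributed in \cite{SS} to the weaker time regularity of $u$.

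All of these double phase results compare the values of $a$ at different times. For coefficients that are only measurable in time, Oh \cite{Oh2} has recently proved gradient regularity when $a=a(t)$, $\mathcal A$ is the prototype and $Du\in L^q$. The proof differentiates the system in space, so it does not apply under \eqref{eq:structure}. It is also noted there that none of the parabolic gap bounds was known to be sharp.

Our aim is to show that the condition $q\leq p+\frac{\alpha}{1-\gamma}$ alone is enough, that regularity in time plays no role, and that this condition cannot be relaxed. We work in the natural energy class.

\begin{definition}\label{def:sol}
A map $u\in L^\infty(0,T;L^2(\Omega,\mr^N))\cap L^1(0,T;W^{1,1}(\Omega,\mr^N))$ with $H(\cdot,|Du|)\in L^1(\Omega_T)$ is a weak solution to \eqref{eq:main} if
$$
\iint_{\Omega_T}\left(-u\cdot\varphi_t+\mathcal B\cdot D\varphi\right)dz=0\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T,\mr^N),
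$$
where $\mathcal B\coloneqq\mathcal A(z,Du)-|F|^{p-2}F-a(z)|F|^{q-2}F$.
\end{definition}

On the coefficient we assume that, for some $\alpha>0$ and $c_a\geq1$,
\begin{equation}\label{eq:a}
a(x,t)\leq c_a\left(a(y,t)+|x-y|^\alpha\right)\qquad\text{for all }x,y\in\Omega,\ t\in(0,T).
\end{equation}
Thus each slice $a(\cdot,t)$ lies in the class $\mathcal Z^\alpha$ of \cite{BCDM}. For $\alpha\leq1$ this holds whenever $a(\cdot,t)$ is bounded in $C^{0,\alpha}(\Omega)$ uniformly in $t$. The regularity of $u$ is measured by the spatial Campanato seminorm
$$
[u]_\gamma\coloneqq\esssup_{0<t<T}\ \sup_{B_\rho\subset\Omega,\ \rho\leq1}\rho^{-\gamma}\left(\fint_{B_\rho}|u(x,t)-(u)_{B_\rho}(t)|^2\,dx\right)^{\frac12},
$$
where $\fint$ denotes an average and $(u)_B(t)\coloneqq\fint_Bu(x,t)\,dx$. Our hypotheses are
\begin{equation}\label{eq:gap}
-\frac n2\leq\gamma<1,\qquad[u]_\gamma<\infty,\qquad\frac{2n}{n+2}<p\leq q\leq p+\frac{\alpha}{1-\gamma}.
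\end{equation}
We write $Q_r(z_0)\coloneqq B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and
$$
\data\coloneqq(n,N,p,q,\alpha,\gamma,\nu,L,c_a,[u]_\gamma),\qquad\mathfrak d\coloneqq\min\left\{2,\frac{p(n+2)}2-n\right\}>0.
$$
Note that $\mathfrak d=2$ if $p\geq2$.

\begin{theorem}\label{thm:main}
Let $u$ be a weak solution to \eqref{eq:main}, and let \eqref{eq:structure}, \eqref{eq:a} and \eqref{eq:gap} hold. There are $\sigma_0\in(0,1]$ and $c\geq1$, depending only on $\data$, such that
\begin{equation}\label{eq:est1}
\begin{aligned}
&\fint_{Q_r(z_0)}H(z,|Du|)|Du|^\sigma\,dz\\
&\quad\leq c\left(1+\fint_{Q_{2r}(z_0)}\big[H(z,|Du|)+H(z,|F|)\big]dz\right)^{\frac\sigma{\mathfrak d}}\fint_{Q_{2r}(z_0)}H(z,|Du|)\,dz\\
&\qquad+c\fint_{Q_{2r}(z_0)}H(z,|F|)|F|^\sigma\,dz
\end{aligned}
\end{equation}
whenever $Q_{2r}(z_0)\subset\Omega_T$ and $0<\sigma\leq\sigma_0$. In particular, if $F=0$ and $0<\varepsilon\leq\sigma_0/q$, then
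\begin{equation}\label{eq:est2}
\fint_{Q_r(z_0)}H(z,|Du|)^{1+\varepsilon}\,dz\leq c\left(\fint_{Q_{2r}(z_0)}H(z,|Du|)\,dz\right)^{1+\frac{\varepsilon q}{\mathfrak d}}+c
\end{equation}
with $c=c(\data,\|a\|_{L^\infty(\Omega_T)})$.
\end{theorem}

The second theorem shows that the gap bound is optimal. Its hypothesis on $p$ holds for every $\gamma\in[0,1)$ if $p\leq n$.

\begin{theorem}\label{thm:sharp}
Let $n\geq2$, $N=1$, $p>1$, $\alpha>0$ and $\gamma\in[0,1)$ satisfy
$$
(1-\gamma)(p-1)\leq n-1,\qquad q>p+\frac{\alpha}{1-\gamma},
$$
and let $\Omega=(-1,2)^n$. There exist a coefficient $a=a(x)\geq0$ with $a^{1/\alpha}$ Lipschitz, a vector field $\mathcal A(x,\xi)$ that satisfies \eqref{eq:structure} and is the $\xi$-gradient of a convex function, and a time-independent weak solution $u\in C^{0,\gamma}(\overline\Omega)$ to \eqref{eq:main} with $F=0$, such that
$$
H(\cdot,|Du|)\notin L^{1+\varepsilon}_{\rm loc}(\Omega_T)\qquad\text{for every }\varepsilon>0.
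$$
The coefficient satisfies \eqref{eq:a}, and it belongs to $C^{0,\alpha}(\overline\Omega)$ if $\alpha\leq1$.
\end{theorem}

\begin{remark}\label{rem:compare}
The following cases of Theorem \ref{thm:main} relate it to earlier work.
\begin{enumerate}
\item If $0<\gamma<1$ and $u\in L^\infty(0,T;C^{0,\gamma}(\Omega))$, then $[u]_\gamma<\infty$. Hence both \eqref{eq:Oh} and \eqref{eq:SS} are covered, and for $p\geq2$ the estimate \eqref{eq:est2} is the one of \cite{Oh1}. The conditions $q<p+1$ and $Du\in L^q$ of \cite{Oh1}, the monotonicity condition of \cite{SS}, and all continuity assumptions in time are removed. For fixed $\alpha$, the admissible gap tends to infinity as $\gamma\nearrow1$.
\item The choice $\gamma=0$ gives $q\leq p+\alpha$ for bounded solutions, and even for solutions in $L^\infty(0,T;\mathrm{BMO})$. The choice $\gamma=-n/s$ gives $q\leq p+\frac{s\alpha}{n+s}$ for $u\in L^\infty(0,T;L^s)$ with $s\geq2$. The case $s=2$ applies to every weak solution. So the gap bounds of \cite{KKM,KO1,CGK} remain valid for finite energy solutions, for coefficients measurable in time, and for all $p>\frac{2n}{n+2}$.
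\item If $a=a(t)$, then \eqref{eq:a} holds for every $\alpha$, and no gap condition is left.
\end{enumerate}
For $F\neq0$, the estimate \eqref{eq:est1} measures $Du$ and $F$ by the same function $H(z,\varkappa)\varkappa^\sigma$. In terms of powers of $H$, it turns $H(\cdot,|F|)\in L^{1+\varepsilon}$ into $H(\cdot,|Du|)\in L^{1+\varepsilon p/q}_{\rm loc}$ for small $\varepsilon$, whereas \cite{KKM,CGK} keep the exponent $1+\varepsilon$ under their stronger hypotheses.
\end{remark}

\begin{remark}
Fractal counterexamples for double phase problems are due to Fonseca-Mal\'y-Mingione \cite{FMM} and Balci-Diening-Surnachev \cite{BDS1}, and minimizers without higher integrability were constructed in \cite{BDS2}. From \cite{BDS1,BDS2} we borrow the idea of pairing a function with a divergence free field that is singular on the same Cantor set. What Theorem \ref{thm:sharp} adds is that the H\"older exponent of the solution is prescribed, while $q$ is arbitrarily close to $p+\frac\alpha{1-\gamma}$. Our vector field is not the prototype. We do not claim optimality for $\gamma<0$ or for $(1-\gamma)(p-1)>n-1$.
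\end{remark}

The proof of Theorem \ref{thm:main} uses intrinsic scaling \cite{DiB} and a stopping time argument, as in \cite{KL,KKM,Oh1}, with two changes. First, we decompose the level sets of $|Du|$ instead of those of $H(z,|Du|)$, so that a single parameter $\lambda$ serves all cylinders of a covering. Second, on a cylinder with spatial center $y$ we measure time by
$$
\lambda^{-2}\int H(y,t,\lambda)\,dt.
$$
Such changes of time are classical for linear equations. Here the change depends on the level $\lambda$, and it absorbs the time dependence of $a$ completely. At radii up to $R_\lambda=\lambda^{-1/(1-\gamma)}$, the gap bound lets us freeze $a$ in space. At radii comparable to $R_\lambda$, the seminorm $[u]_\gamma$ controls the oscillation of $u$. We therefore stop at that scale at the latest, and the $p$-phase and the $(p,q)$-phase never have to be separated. A unified treatment of the phases, under a space-time condition on the integrand, is also given in \cite{HO}.

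Two further ingredients are taken from the literature. Following Giaquinta-Struwe \cite{GS}, we subtract a time-dependent weighted mean in the energy estimate. This avoids the gluing lemma, through which $q<p+1$ enters \cite{Oh1}. To justify the energy estimate we mollify in space only, as in Bul\'\i\v cek-Gwiazda-Skrzeczkowski \cite{BGS}. The mollified gradients are controlled by the argument of \cite{ELM,BCM}, which is applied on time slices in \cite{SS} as well.

Section \ref{sec2} introduces the cylinders, and Section \ref{sec3} selects the stopping radii. The Sobolev-Poincar\'e and energy estimates are proved in Section \ref{sec4}, and the reverse H\"older inequalities in Section \ref{sec5}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec6} and \ref{sec7}.

\section{\bf Preliminaries}\label{sec2}
In Sections \ref{sec2}--\ref{sec6} the hypotheses of Theorem \ref{thm:main} are in force, and $c$ depends only on $\data$ unless stated otherwise. We extend $a$ by zero to $\Omega\times\mr$, which preserves \eqref{eq:a}, and abbreviate
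$$
f\coloneqq H(\cdot,|Du|),\qquad g\coloneqq H(\cdot,|F|),\qquad h(z,\varkappa)\coloneqq\varkappa^{p-1}+a(z)\varkappa^{q-1}.
$$
For $\delta\in(0,1]$ and $\varkappa_1,\varkappa_2\geq0$ we have the Young inequalities
\begin{align}
h(z,\varkappa_1)\varkappa_2&\leq\delta H(z,\varkappa_1)+\delta^{1-q}H(z,\varkappa_2),\label{eq:young1}\\
h(z,\varkappa_1)\varkappa_2&\leq\delta^{-1}H(z,\varkappa_1)+\delta^{p-1}H(z,\varkappa_2).\label{eq:young2}
\end{align}
For the first, distinguish whether or not $\varkappa_2\leq\delta\varkappa_1$. For the second, distinguish whether or not $\delta\varkappa_2\leq\varkappa_1$. Since $|\mathcal B|\leq Lh(z,|Du|)+h(z,|F|)$ and $a$ is bounded, $\mathcal B\in L^1(\Omega_T)$.

The gap bound is used only through the next lemma. For $\lambda\geq1$ put
$$
R_\lambda\coloneqq\lambda^{-\frac1{1-\gamma}}\leq1,\qquad K\coloneqq1+c_a.
$$

\begin{lemma}\label{lem:freeze}
Let $t\in\mr$.
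\begin{enumerate}
\item[(i)] If $\lambda\geq1$, $x,y\in\Omega$ and $|x-y|\leq R_\lambda$, then $H(x,t,\lambda)\leq KH(y,t,\lambda)$.
\item[(ii)] Let $B\subset\Omega$ be a ball of radius $\rho\leq1$, let $0\leq\Gamma\in L^1(B)$ and $M\geq1$. If $0\leq\varkappa\leq M\min\{\rho^{\gamma-1},\fint_B\Gamma\,dy\}$, then
$$
H(x,t,\varkappa)\leq c(\data,M)\fint_BH(y,t,\Gamma(y))\,dy\qquad\text{for every }x\in B.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:a},
$$
H(x,t,\varkappa)\leq\left(1+c_a|x-y|^\alpha\varkappa^{q-p}\right)\varkappa^p+c_aa(y,t)\varkappa^q.
$$
In case (i) we have $|x-y|^\alpha\lambda^{q-p}\leq\lambda^{q-p-\frac\alpha{1-\gamma}}\leq1$, and the claim follows. In case (ii), every $y\in B$ satisfies
$$
|x-y|^\alpha\varkappa^{q-p}\leq2^\alpha M^{q-p}\rho^{\alpha-(1-\gamma)(q-p)}\leq2^\alpha M^{q-p}.
$$
Hence $H(x,t,\varkappa)\leq c\,(\varkappa^p+\varkappa^q\inf_Ba(\cdot,t))$. Now use $\varkappa\leq M\fint_B\Gamma\,dy$ and Jensen's inequality.
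\end{proof}

For $\lambda\geq1$ and $w=(y,s)\in\Omega_T$ we define the intrinsic time and the intrinsic measure by
$$
\Theta_w(t)\coloneqq\lambda^{-2}\int_s^tH(y,t',\lambda)\,dt',\qquad d\mu_w\coloneqq H(y,t,\lambda)\,dx\,dt\quad\text{on }\mr^{n+1}.
$$
Their dependence on $\lambda$ is not displayed. The derivative $\Theta_w'$ is bounded and at least $\lambda^{p-2}$, so $\Theta_w$ is an increasing bi-Lipschitz map of $\mr$. The intrinsic cylinders are
$$
Q^\lambda_\rho(w)\coloneqq B_\rho(y)\times I^\lambda_\rho(w),\qquad I^\lambda_\rho(w)\coloneqq\{t\in\mr:|\Theta_w(t)|<\rho^2\}.
$$
They are open, they increase continuously with $\rho$, and
\begin{equation}\label{eq:size}
I_\rho^\lambda(w)\subset(s-\lambda^{2-p}\rho^2,s+\lambda^{2-p}\rho^2),\qquad\mu_w(Q^\lambda_\rho(w))=m(\rho)\coloneqq2|B_1|\lambda^2\rho^{n+2}.
\end{equation}
We call $Q^\lambda_\rho(w)$ \emph{admissible} if $\lambda\geq1$, $\rho\leq R_\lambda$ and $Q^\lambda_\rho(w)\subset\Omega_T$. By Lemma \ref{lem:freeze}(i), at every point $(x,t)$ of an admissible cylinder and for all $\theta\geq0$,
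\begin{equation}\label{eq:compare}
K^{-1}\min\{\theta^p,\theta^q\}H(y,t,\lambda)\leq H(x,t,\theta\lambda)\leq K\max\{\theta^p,\theta^q\}H(y,t,\lambda).
\end{equation}
On such a cylinder we set
$$
Y_\rho(t)\coloneqq\frac1{\lambda\rho}\left(\fint_{B_\rho(y)}|u(x,t)-(u)_{B_\rho(y)}(t)|^2\,dx\right)^{\frac12},\qquad S_w(\rho)\coloneqq\esssup_{t\in I^\lambda_\rho(w)}Y_\rho(t)^2.
$$

\begin{lemma}\label{lem:engulf}
Let $w_1,w_2\in\Omega_T$, $\lambda\geq1$ and $2\rho\leq R_\lambda$. If $Q_\rho^\lambda(w_1)$ meets $Q_\rho^\lambda(w_2)$, then
$$
K^{-1}\mu_{w_1}\leq\mu_{w_2}\leq K\mu_{w_1}\qquad\text{and}\qquad Q_\rho^\lambda(w_1)\subset Q^\lambda_{3K\rho}(w_2).
$$
\end{lemma}
\begin{proof}
The spatial centers satisfy $|y_1-y_2|<2\rho\leq R_\lambda$. So $B_\rho(y_1)\subset B_{3\rho}(y_2)$, and Lemma \ref{lem:freeze}(i) gives the first claim together with $\Theta_{w_2}'\leq K\Theta_{w_1}'$. Let $t'$ belong to both time intervals. For $t\in I^\lambda_\rho(w_1)$,
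$$
|\Theta_{w_2}(t)|\leq|\Theta_{w_2}(t')|+K|\Theta_{w_1}(t)-\Theta_{w_1}(t')|<(1+2K)\rho^2\leq(3K\rho)^2.
$$
This proves the inclusion.
\end{proof}

We shall also use the iteration lemma \cite[Lemma 6.1]{Giusti}.

\begin{lemma}\label{lem:iteration}
Let $J:[R_1,R_2]\to[0,\infty)$ be bounded, and let $A_1,A_2\geq0$ and $\beta>0$. If
$$
J(\rho_1)\leq\tfrac12J(\rho_2)+A_1(\rho_2-\rho_1)^{-\beta}+A_2\qquad\text{for all }R_1\leq\rho_1<\rho_2\leq R_2,
$$
then $J(R_1)\leq c(\beta)\left(A_1(R_2-R_1)^{-\beta}+A_2\right)$.
\end{lemma}

\section{\bf Stopping time argument}\label{sec3}
Fix $Q_{2r}(z_0)\subset\Omega_T$ and $r\leq r_1<r_2\leq2r$. Define
\begin{equation}\label{eq:levels}
\kappa\coloneqq12K,\qquad\lambda_0^{\mathfrak d}\coloneqq1+\fint_{Q_{2r}(z_0)}(f+g)\,dz,\qquad\lambda_1\coloneqq\left(\frac{8\kappa^2r}{r_2-r_1}\right)^{\frac{n+2}{\mathfrak d}}\lambda_0\geq1.
\end{equation}
For a level $\lambda\geq\lambda_1$ put
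$$
d_\lambda\coloneqq(r_2-r_1)\min\left\{1,\lambda^{\frac{p-2}2}\right\},\qquad\rho_*\coloneqq\frac{\min\{R_\lambda,d_\lambda\}}{4\kappa}
$$
and
$$
\Psi(\lambda)\coloneqq\{z\in Q_{r_1}(z_0):|Du(z)|>2K\lambda\}.
$$
We have $d_\lambda\leq r_2-r_1$ and $\lambda^{2-p}d_\lambda^2\leq(r_2-r_1)^2\leq r_2^2-r_1^2$. Hence, by \eqref{eq:size}, for $w\in Q_{r_1}(z_0)$ and $\rho\leq4\kappa\rho_*$,
\begin{equation}\label{eq:inside}
Q_\rho^\lambda(w)\ \text{ is admissible and is contained in }Q_{r_2}(z_0).
\end{equation}

\begin{lemma}\label{lem:stop}
For almost every $w\in\Psi(\lambda)$ there is a radius $\varrho_w\in(0,\rho_*]$ such that
\begin{equation}\label{eq:stop}
\iint_{Q^\lambda_{\varrho_w}(w)}(f+g)\,dz\geq m(\varrho_w)
\end{equation}
and one of the following cases occurs.
\begin{enumerate}
\item[(1)] $\varrho_w<\rho_*/\kappa$, and $\iint_{Q^\lambda_\rho(w)}(f+g)\,dz<m(\rho)$ for all $\rho\in(\varrho_w,\kappa\varrho_w]$.
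\item[(2)] $\varrho_w\geq\rho_*/\kappa$, and $S_w(2\kappa\varrho_w)\leq(2\kappa)^{2-2\gamma}[u]_\gamma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Lebesgue density theorem for standard parabolic cylinders, almost every $w=(y,s)\in\Psi(\lambda)$ satisfies $|Q_\rho(w)\setminus\Psi(\lambda)|=o(\rho^{n+2})$ as $\rho\to0$. As $\lambda$ is fixed and $a$ is bounded, \eqref{eq:size} then gives $\mu_w(Q^\lambda_\rho(w)\setminus\Psi(\lambda))=o(m(\rho))$. By \eqref{eq:compare}, $f\geq2H(y,t,\lambda)$ on $Q^\lambda_\rho(w)\cap\Psi(\lambda)$ for $\rho\leq\rho_*$. Therefore
$$
\iint_{Q_\rho^\lambda(w)}f\,dz\geq(2-o(1))\,m(\rho)\qquad\text{as }\rho\to0.
$$
By continuity in the radius, there is a largest $\varrho_w\in(0,\rho_*]$ satisfying \eqref{eq:stop}. If $\varrho_w<\rho_*/\kappa$, its maximality gives Case (1).

Suppose that $\varrho_w\geq\rho_*/\kappa$. The definition of $\mathfrak d$ gives $\lambda^2d_\lambda^{n+2}=\lambda^{\mathfrak d}(r_2-r_1)^{n+2}$. Since $\lambda\geq\lambda_1$, it follows that
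$$
m\left(\frac{d_\lambda}{4\kappa^2}\right)\geq2|B_1|(2r)^{n+2}\lambda_0^{\mathfrak d}>\iint_{Q_{2r}(z_0)}(f+g)\,dz\geq m(\varrho_w)\geq m\left(\frac{\min\{R_\lambda,d_\lambda\}}{4\kappa^2}\right).
$$
So the minimum equals $R_\lambda$, and $2\kappa\varrho_w\geq R_\lambda/(2\kappa)$. Using $R_\lambda^{\gamma-1}=\lambda$, we obtain
$$
S_w(2\kappa\varrho_w)\leq[u]_\gamma^2\lambda^{-2}(2\kappa\varrho_w)^{2\gamma-2}\leq(2\kappa)^{2-2\gamma}[u]_\gamma^2,
$$
which is Case (2).
\end{proof}

\section{\bf Sobolev-Poincar\'e type inequalities and energy estimates}\label{sec4}
\subsection{Inequalities on time slices}
For a ball $B\subset\Omega$ of radius $\rho\leq1$, write
$$
\omega_B(t)\coloneqq\frac1\rho\fint_B|u(x,t)-(u)_B(t)|\,dx,\qquad P_B(x,t)\coloneqq\frac{|u(x,t)-(u)_B(t)|}{\rho}+\omega_B(t).
$$

\begin{lemma}\label{lem:poincare}
For almost every $t\in(0,T)$, every such ball $B$ and every $\delta>0$,
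\begin{align}
\int_BH(x,t,P_B)\,dx&\leq c\int_Bf(x,t)\,dx,\label{eq:P1}\\
\int_BH(x,t,P_B)\,dx&\leq\delta\int_Bf(x,t)\,dx+c(\data,\delta)\int_BH(x,t,\omega_B(t))\,dx.\label{eq:P2}
\end{align}
\end{lemma}
\begin{proof}
Fix a time at which $u(\cdot,t)\in W^{1,1}(\Omega,\mr^N)$ and the bound defining $[u]_\gamma$ holds. We omit $t$ from the notation. For $x\in B$ and $k\geq0$, let $B^k(x)\coloneqq x+2^{-k}(B-x)$. These balls have radii $\rho_k=2^{-k}\rho$, they are nested, they contain $x$, and $B^0(x)=B$. Put $\omega_k(x)\coloneqq\omega_{B^k(x)}$. At a Lebesgue point $x$ of $u$,
$$
|u(x)-(u)_B|\leq\sum_{k\geq0}\left|(u)_{B^{k+1}(x)}-(u)_{B^k(x)}\right|\leq2^n\sum_{k\geq0}\rho_k\omega_k(x).
$$
Thus $P_B(x)\leq2^{n+2}\sum_k2^{-k-1}\omega_k(x)$, and the convexity of $H(x,\cdot)$ yields
\begin{equation}\label{eq:chain}
\int_BH(x,P_B)\,dx\leq c\sum_{k\geq0}2^{-k}\int_BH(x,\omega_k(x))\,dx.
\end{equation}
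We have $\omega_k(x)\leq[u]_\gamma\rho_k^{\gamma-1}$, and $\omega_k(x)\leq c\fint_{B^k(x)}|Du|\,dy$ by Poincar\'e's inequality. So Lemma \ref{lem:freeze}(ii) gives
$$
H(x,\omega_k(x))\leq c\fint_{B^k(x)}f\,dy=c\fint_Bf\left((1-2^{-k})x+2^{-k}y\right)dy.
$$
For $k\geq1$ and $y\in B$, the map $x\mapsto(1-2^{-k})x+2^{-k}y$ sends $B$ into itself and has Jacobian at least $2^{-n}$. For $k=0$ the right-hand side equals $c\fint_Bf\,dy$. In both cases,
\begin{equation}\label{eq:scale}
\int_BH(x,\omega_k(x))\,dx\leq c\int_Bf\,dx,
\end{equation}
and \eqref{eq:P1} follows from \eqref{eq:chain}.

For \eqref{eq:P2}, use \eqref{eq:scale} only for $k>k_0$. These terms contribute at most $c2^{-k_0}\int_Bf\,dx$ to \eqref{eq:chain}, and we choose $k_0$ with $c2^{-k_0}\leq\delta$. For $k\leq k_0$, use $\omega_k(x)\leq2^{1+k(n+1)}\omega_B$.
\end{proof}

Let $p_*\coloneqq\frac{2n}{n+2}$. Then $1\leq p_*<\min\{2,p\}$.

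\begin{lemma}\label{lem:sobolev}
If $Q=Q^\lambda_\rho(w)$ is admissible and $\tau\in(0,1]$, then
$$
\iint_QY_\rho^{p_*}\,d\mu_w\leq c\tau^{p_*}m(\rho)+c\tau^{p-p_*}\iint_{Q\cap\{|Du|>\lambda\}}f\,dz+c\tau^{-q}\iint_{Q\cap\{\tau\lambda<|Du|\leq\lambda/\tau\}}f\,dz.
$$
\end{lemma}
\begin{proof}
Let $w=(y,s)$ and $\theta\coloneqq|Du|/\lambda$. The Sobolev-Poincar\'e inequality on $B_\rho(y)$ gives $Y_\rho(t)^{p_*}\leq c\fint_{B_\rho(y)}\theta^{p_*}dx$. The density of $\mu_w$ does not depend on $x$, so
$$
\iint_QY_\rho^{p_*}\,d\mu_w\leq c\iint_Q\theta^{p_*}H(y,t,\lambda)\,dz.
$$
The set $\{\theta\leq\tau\}$ contributes at most $\tau^{p_*}m(\rho)$ to the last integral. Elsewhere, \eqref{eq:compare} bounds the integrand by $K\max\{\theta^{p_*-p},\theta^{p_*-q}\}f$. This is at most $K\tau^{p-p_*}f$ where $\theta>1/\tau$, and at most $K\tau^{-q}f$ where $\tau<\theta\leq1/\tau$.
\end{proof}

\subsection{Energy estimates}
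We first justify testing the system with the solution.

\begin{lemma}\label{lem:identity}
Let $B\subset\Omega$ be a ball of radius at most $1$, and let $0\leq\psi\in C^1_0(B)$ with $\psi\not\equiv0$. Set
$$
v(x,t)\coloneqq u(x,t)-\frac{\int_Bu(\cdot,t)\psi\,dx}{\int_B\psi\,dx},\qquad e(t)\coloneqq\frac12\int_B|v|^2\psi\,dx.
$$
Then $e\in W^{1,1}(0,T)$, and $e'(t)=-\int_B\mathcal B\cdot D(\psi v)\,dx$ for almost every $t$.
\end{lemma}
\begin{proof}
Choose a ball $B'\Subset B$ containing the support of $\psi$, and let $0<3\epsilon<\operatorname{dist}(B',\partial B)$. A subscript $\epsilon$ denotes convolution in $x$ with a standard even mollifier $\phi_\epsilon$. In this proof $C$ may depend on $u$, $a$, $\psi$ and $B$, but not on $\epsilon$ or $t$.

Testing the system with $\phi_\epsilon(x-\cdot)$ times a function of $t$ shows that $\partial_tu_\epsilon=\dv\mathcal B_\epsilon$ in $B'\times(0,T)$. The right-hand side lies in $L^1(0,T;L^2(B'))$ because $\mathcal B\in L^1(\Omega_T)$. Hence $u_\epsilon\in W^{1,1}(0,T;L^2(B'))$. Define $v^\epsilon$ and $e^\epsilon$ like $v$ and $e$, with $u_\epsilon$ in place of $u$. Then $e^\epsilon\in W^{1,1}(0,T)$. Since $\int v^\epsilon\psi\,dx=0$, the derivative of the weighted mean drops out, and
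\begin{equation}\label{eq:moll}
(e^\epsilon)'=\int_{B'}\partial_tu_\epsilon\cdot v^\epsilon\psi\,dx=-\int_B\mathcal B\cdot W^\epsilon\,dx,\qquad W^\epsilon\coloneqq\big(D(\psi v^\epsilon)\big)_\epsilon.
\end{equation}
As $\epsilon\to0$, we have $e^\epsilon\to e$ in $L^1(0,T)$ and $W^\epsilon\to D(\psi v)$ in $L^1(B\times(0,T))$.

We bound $W^\epsilon$ in two ways. Since $\int D\phi_\epsilon\,dx=0$, for $x\in B'$ and almost every $t$,
$$
|Du_\epsilon(x,t)|\leq C\omega_{B_\epsilon(x)}(t)\leq C\epsilon^{\gamma-1}.
$$
As $B'$ is convex, also $|v^\epsilon|\leq C\epsilon^{\gamma-1}$ in $B'$. Therefore $|W^\epsilon|\leq C\epsilon^{\gamma-1}$. Next, the weighted mean of $u_\epsilon$ is bounded because $u\in L^\infty(0,T;L^2)$. With $\Gamma\coloneqq|Du|+|u|+1$, this gives $|D(\psi v^\epsilon)|\leq C\Gamma_\epsilon$ in $B'$. The function $W^\epsilon(x,t)$ vanishes unless $\operatorname{dist}(x,B')<\epsilon$, and for such $x$ we have $B_{2\epsilon}(x)\subset B$ and
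$$
|W^\epsilon(x,t)|\leq C\fint_{B_{2\epsilon}(x)}\Gamma(y,t)\,dy.
$$
Lemma \ref{lem:freeze}(ii) on $B_{2\epsilon}(x)$ and Fubini's theorem now give
$$
\iint_{B\times(0,T)}H(z,|W^\epsilon|)\,dz\leq C\iint_{B\times(0,T)}H(z,\Gamma)\,dz.
$$
The right-hand side is finite by \eqref{eq:P1}, since $a$ and $(u)_B(t)$ are bounded. By \eqref{eq:young2}, for every measurable $E\subset B\times(0,T)$ and every $\delta\in(0,1]$,
$$
\iint_E|\mathcal B||W^\epsilon|\,dz\leq C\delta^{-1}\iint_E(f+g)\,dz+C\delta^{p-1}.
$$
So the functions $\mathcal B\cdot W^\epsilon$ are uniformly integrable. They converge in measure to $\mathcal B\cdot D(\psi v)$, and hence in $L^1$ by Vitali's convergence theorem. Letting $\epsilon\to0$ in \eqref{eq:moll} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cacc}
Let $Q=Q^\lambda_{\rho_2}(w)$ be admissible, where $w=(y,s)$. Let $B=B_{\rho_2}(y)$ and $\rho_2/2\leq\rho_1<\rho_2$. Then
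\begin{multline*}
m(\rho_1)S_w(\rho_1)+\iint_{Q^\lambda_{\rho_1}(w)}f\,dz\\
\leq c\left(\frac{\rho_2}{\rho_2-\rho_1}\right)^q\left(\iint_QH(z,P_B)\,dz+\iint_QY_{\rho_2}^2\,d\mu_w\right)+c\iint_Qg\,dz.
\end{multline*}
\end{lemma}
\begin{proof}
Take $\eta\in C_0^\infty(B)$ with $0\leq\eta\leq1$, $\eta=1$ on $B_{\rho_1}(y)$ and $|D\eta|\leq2/(\rho_2-\rho_1)$. We apply Lemma \ref{lem:identity} with $\psi=\eta^q$. By \eqref{eq:structure},
$$
\mathcal B\cdot D(\psi v)\geq\nu\eta^qf-\eta^qh(z,|F|)|Du|-q\eta^{q-1}\big(Lh(z,|Du|)+h(z,|F|)\big)|v||D\eta|.
$$
Where $\eta>0$, inequality \eqref{eq:young1} with $\delta\eta$ in place of $\delta$ gives
$$
\eta^{q-1}h(z,|Du|)|v||D\eta|\leq\delta\eta^qf+\delta^{1-q}H(z,|v||D\eta|).
$$
The two terms containing $F$ are estimated by \eqref{eq:young2}. Moreover $|v|\leq2^n\rho_2P_B$, because $\int\psi\,dx\geq2^{-n}|B|$. Choosing $\delta$ small, we get for almost every $t$
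\begin{equation}\label{eq:diffineq}
e'(t)+\frac\nu2\int_B\psi f\,dx\leq c\left(\frac{\rho_2}{\rho_2-\rho_1}\right)^q\int_BH(z,P_B)\,dx+c\int_Bg\,dx.
\end{equation}
Since $2e(t)=\min_{\xi\in\mr^N}\int_B|u-\xi|^2\psi\,dx$, we also have
\begin{equation}\label{eq:e}
\tfrac14m(\rho_1)Y_{\rho_1}(t)^2\leq e(t)\leq\tfrac12\lambda^2\rho_2^2|B|\,Y_{\rho_2}(t)^2.
\end{equation}
On $I_{\rho_2}^\lambda(w)$ consider the Lipschitz function
$$
\zeta(t)\coloneqq\min\left\{1,\frac{\Theta_w(t)+\rho_2^2}{\rho_2^2-\rho_1^2}\right\},\qquad0\leq\zeta'(t)\leq\frac{H(y,t,\lambda)}{\lambda^2\rho_2(\rho_2-\rho_1)}.
$$
It vanishes at the left endpoint and equals $1$ on $I^\lambda_{\rho_1}(w)$. By \eqref{eq:e},
$$
\int_{I^\lambda_{\rho_2}(w)}\zeta'e\,dt\leq\frac{\rho_2}{\rho_2-\rho_1}\iint_QY_{\rho_2}^2\,d\mu_w.
$$
Multiply \eqref{eq:diffineq} by $\zeta$, and integrate from the left endpoint of $I_{\rho_2}^\lambda(w)$ to an arbitrary time in $I^\lambda_{\rho_1}(w)$. An integration by parts and the lower bound in \eqref{eq:e} give the claim.
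\end{proof}

\section{\bf Reverse H\"older inequalities}\label{sec5}
In this section $\lambda$ and $w=(y,s)$ are fixed, and $Q^\lambda_\rho$ stands for $Q^\lambda_\rho(w)$. We begin with the bound for $S_w$ that is needed in Case (1) of Lemma \ref{lem:stop}.

\begin{lemma}\label{lem:sup}
If $Q^\lambda_{4\rho}$ is admissible and $\iint_{Q^\lambda_{4\rho}}(f+g)\,dz\leq m(4\rho)$, then $S_w(2\rho)\leq c$.
\end{lemma}
\begin{proof}
Let $2\rho\leq\rho_1<\rho_2\leq4\rho$. By \eqref{eq:P1} and the hypothesis,
$$
\iint_{Q^\lambda_{\rho_2}}\left(H(z,P_{B_{\rho_2}(y)})+g\right)dz\leq c\,m(\rho).
$$
Since $1-\frac{p_*}2=\frac2{n+2}$, Lemma \ref{lem:sobolev} with $\tau=1$ gives
$$
\iint_{Q^\lambda_{\rho_2}}Y_{\rho_2}^2\,d\mu_w\leq S_w(\rho_2)^{\frac2{n+2}}\iint_{Q^\lambda_{\rho_2}}Y_{\rho_2}^{p_*}\,d\mu_w\leq c\,S_w(\rho_2)^{\frac2{n+2}}m(\rho).
$$
We insert both bounds into Lemma \ref{lem:cacc} and use Young's inequality:
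$$
S_w(\rho_1)\leq c\left(\frac\rho{\rho_2-\rho_1}\right)^q\left(1+S_w(\rho_2)^{\frac2{n+2}}\right)\leq\frac12S_w(\rho_2)+c\left(\frac\rho{\rho_2-\rho_1}\right)^{\frac{q(n+2)}n}.
$$
The function $S_w$ is bounded on $[2\rho,4\rho]$ because $u\in L^\infty(0,T;L^2)$. Lemma \ref{lem:iteration} completes the proof.
\end{proof}

Let $S_0=S_0(\data)$ be the maximum of $1$, the constant in Lemma \ref{lem:sup}, and $(2\kappa)^{2-2\gamma}[u]_\gamma^2$. The next lemma is our reverse H\"older inequality, written in terms of level sets. Up to small errors and the forcing term, it bounds the energy by the part on which $|Du|$ is comparable to $\lambda$.

\begin{lemma}\label{lem:RH}
For every $\delta\in(0,1)$ there are $\tau\in(0,1)$ and $c_\delta\geq1$, depending only on $\data$ and $\delta$, with the following property. If $Q^\lambda_{2\rho}$ is admissible and $S_w(2\rho)\leq S_0$, then
$$
\iint_{Q^\lambda_\rho}(f+g)\,dz\leq\delta m(\rho)+\iint_{Q^\lambda_{2\rho}}\Phi_\lambda\,dz,
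$$
where
\begin{equation}\label{eq:Phi}
\Phi_\lambda\coloneqq\delta f\chi_{\{|Du|>\lambda\}}+c_\delta f\chi_{\{\tau\lambda<|Du|\leq\lambda/\tau\}}+c_\delta g\chi_{\{|F|>\tau\lambda\}}.
\end{equation}
\end{lemma}
\begin{proof}
Write $Q=Q_{2\rho}^\lambda$, $B=B_{2\rho}(y)$ and $Y=Y_{2\rho}$. We have $\omega_B\leq\lambda Y$, $Y^2\leq S_0$ and $p_*<\min\{2,p\}$. Together with \eqref{eq:compare}, this gives
$$
H(z,\omega_B(t))+Y(t)^2H(y,t,\lambda)\leq c\,Y(t)^{p_*}H(y,t,\lambda)\qquad\text{a.e. in }Q.
$$
Hence Lemma \ref{lem:cacc} and \eqref{eq:P2} yield
$$
\iint_{Q^\lambda_\rho}(f+g)\,dz\leq\frac{\delta}{2^{n+3}K}\iint_Qf\,dz+c_1\iint_QY^{p_*}\,d\mu_w+c_1\iint_Qg\,dz
$$
with $c_1=c_1(\data,\delta)$. By \eqref{eq:compare}, for $\tau\in(0,1)$,
$$
\iint_{Q\cap\{|Du|\leq\lambda\}}f\,dz\leq Km(2\rho),\qquad\iint_{Q\cap\{|F|\leq\tau\lambda\}}g\,dz\leq K\tau^pm(2\rho).
$$
Using $m(2\rho)=2^{n+2}m(\rho)$ and Lemma \ref{lem:sobolev}, we arrive at
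\begin{align*}
\iint_{Q^\lambda_\rho}(f+g)\,dz&\leq\left(\frac\delta2+c_2\tau^{p_*}\right)m(\rho)+\left(\frac\delta2+c_2\tau^{p-p_*}\right)\iint_{Q\cap\{|Du|>\lambda\}}f\,dz\\
&\quad+c_2\tau^{-q}\iint_{Q\cap\{\tau\lambda<|Du|\leq\lambda/\tau\}}f\,dz+c_2\iint_{Q\cap\{|F|>\tau\lambda\}}g\,dz,
\end{align*}
where $c_2=c_2(\data,\delta)\geq1$ does not depend on $\tau$. Choose $\tau$ with $c_2(\tau^{p_*}+\tau^{p-p_*})\leq\delta/2$, and put $c_\delta=c_2\tau^{-q}$.
\end{proof}

For a point $w$ as in Lemma \ref{lem:stop}, define
$$
\mathcal Q^*(w)\coloneqq\begin{cases}Q^\lambda_{2\varrho_w}(w)&\text{in Case (1)},\\ Q^\lambda_{2\kappa\varrho_w}(w)&\text{in Case (2)}.\end{cases}
$$

\begin{lemma}\label{lem:RHstop}
Let $0<\delta\leq\frac12\kappa^{-n-2}$, and let $\Phi_\lambda$ be given by \eqref{eq:Phi}. Then
$$
\iint_{Q^\lambda_{\kappa\varrho_w}(w)}f\,dz\leq2\kappa^{n+2}\iint_{\mathcal Q^*(w)}\Phi_\lambda\,dz.
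$$
\end{lemma}
\begin{proof}
Write $\varrho=\varrho_w$. All cylinders below are admissible by \eqref{eq:inside}.

In Case (1), Lemma \ref{lem:sup} applies because $\kappa\geq4$, so $S_w(2\varrho)\leq S_0$. Lemma \ref{lem:RH} with $\rho=\varrho$ and \eqref{eq:stop} give $m(\varrho)\leq2\iint_{\mathcal Q^*(w)}\Phi_\lambda\,dz$. It remains to note that $\iint_{Q^\lambda_{\kappa\varrho}}f\,dz\leq m(\kappa\varrho)=\kappa^{n+2}m(\varrho)$.

In Case (2), we have $S_w(2\kappa\varrho)\leq S_0$, and we apply Lemma \ref{lem:RH} with $\rho=\kappa\varrho$. By \eqref{eq:stop},
$$
\delta m(\kappa\varrho)\leq\frac12m(\varrho)\leq\frac12\iint_{Q^\lambda_{\kappa\varrho}}(f+g)\,dz,
$$
so this term is absorbed by the left-hand side.
\end{proof}

\section{\bf Proof of the main result}\label{sec6}
\subsection{Vitali type covering lemma}
We keep the setting of Section \ref{sec3}, with $\lambda\geq\lambda_1$.

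\begin{lemma}\label{lem:vitali}
There are at most countably many points $w_j$ as in Lemma \ref{lem:stop}, with radii $\varrho_j=\varrho_{w_j}$, such that the cylinders $Q^\lambda_{\kappa\varrho_j}(w_j)$ cover almost all of $\Psi(\lambda)$ and
$$
\sum_j\chi_{\mathcal Q^*(w_j)}\leq1+K(3K\kappa^2)^{n+2}.
$$
\end{lemma}
\begin{proof}
Put $\mathcal Q(w)\coloneqq Q^\lambda_{2\varrho_w}(w)$. For $i=0,1,2,\dots$ in turn, select a maximal family of cylinders $\mathcal Q(w)$ with $2^{-i-1}\rho_*<\varrho_w\leq2^{-i}\rho_*$ that are disjoint from each other and from those selected before. The selected cylinders $\mathcal Q(w_j)$ are open and disjoint, so there are at most countably many. By maximality, every $\mathcal Q(w)$ meets some $\mathcal Q(w_j)$ with $\varrho_w\leq2\varrho_j$. Then $Q^\lambda_{4\varrho_j}(w)$ meets $Q^\lambda_{4\varrho_j}(w_j)$, and $8\varrho_j\leq R_\lambda$. Lemma \ref{lem:engulf} gives $w\in Q^\lambda_{12K\varrho_j}(w_j)=Q^\lambda_{\kappa\varrho_j}(w_j)$.

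The cylinders $\mathcal Q^*(w_j)$ belonging to Case (1) are disjoint. Given a point $z$, let $\mathcal J$ be the set of indices $j$ in Case (2) with $z\in\mathcal Q^*(w_j)$. If $\mathcal J$ is not empty, fix $i\in\mathcal J$. For $j\in\mathcal J$, the cylinders $Q^\lambda_{2\kappa\rho_*}(w_j)$ and $Q^\lambda_{2\kappa\rho_*}(w_i)$ both contain $z$, and $4\kappa\rho_*\leq R_\lambda$. By Lemma \ref{lem:engulf},
$$
\mathcal Q(w_j)\subset Q^\lambda_{6K\kappa\rho_*}(w_i),\qquad\mu_{w_i}(\mathcal Q(w_j))\geq K^{-1}m(2\varrho_j)\geq K^{-1}m(2\rho_*/\kappa).
$$
Since the $\mathcal Q(w_j)$ are disjoint, $\#\mathcal J\leq Km(6K\kappa\rho_*)/m(2\rho_*/\kappa)=K(3K\kappa^2)^{n+2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Set
$$
c_0\coloneqq2\kappa^{n+2}\left(1+K(3K\kappa^2)^{n+2}\right),\qquad\delta\coloneqq\frac1{8Kc_0}\leq\frac12\kappa^{-n-2}.
$$
This fixes $\tau$ and $c_\delta$ in \eqref{eq:Phi} in terms of $\data$. Lemmas \ref{lem:RHstop} and \ref{lem:vitali} and \eqref{eq:inside} give
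\begin{equation}\label{eq:level}
\iint_{Q_{r_1}(z_0)\cap\{|Du|>2K\lambda\}}f\,dz\leq c_0\iint_{Q_{r_2}(z_0)}\Phi_\lambda\,dz\qquad\text{for all }\lambda\geq\lambda_1.
\end{equation}
For $k>0$ and $\sigma\in(0,1]$, let
$$
|Du|_k\coloneqq\min\{|Du|,k\},\qquad J_k(\rho)\coloneqq\iint_{Q_\rho(z_0)}f\,|Du|_k^\sigma\,dz.
$$
The function $J_k$ is bounded on $[r,2r]$. If $k>\lambda_1$, then pointwise
\begin{align*}
\int_{\lambda_1}^k\sigma\lambda^{\sigma-1}\chi_{\{|Du|>2K\lambda\}}\,d\lambda&\geq\frac{|Du|_k^\sigma}{2K}-\lambda_1^\sigma,\\
\int_{\lambda_1}^k\sigma\lambda^{\sigma-1}\chi_{\{|Du|>\lambda\}}\,d\lambda&\leq|Du|_k^\sigma,\\
\int_{\lambda_1}^k\sigma\lambda^{\sigma-1}\chi_{\{\tau\lambda<|Du|\leq\lambda/\tau\}}\,d\lambda&\leq\frac{2\sigma\log(1/\tau)}{\tau}\,|Du|_k^\sigma,\\
\int_{\lambda_1}^k\sigma\lambda^{\sigma-1}\chi_{\{|F|>\tau\lambda\}}\,d\lambda&\leq\frac{|F|^\sigma}\tau.
\end{align*}
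In the third line we used that $\lambda^\sigma\leq\tau^{-1}|Du|_k^\sigma$ where the integrand is nonzero, and that $d\lambda/\lambda$ has mass $2\log(1/\tau)$ on $[\tau|Du|,|Du|/\tau)$.

Multiply \eqref{eq:level} by $2K\sigma\lambda^{\sigma-1}$ and integrate over $(\lambda_1,k)$. By Tonelli's theorem,
\begin{align*}
J_k(r_1)&\leq\left(\frac14+\frac{4Kc_0c_\delta\log(1/\tau)}{\tau}\,\sigma\right)J_k(r_2)\\
&\quad+2K\lambda_1^\sigma\iint_{Q_{2r}(z_0)}f\,dz+c\iint_{Q_{2r}(z_0)}g|F|^\sigma\,dz.
\end{align*}
For $k\leq\lambda_1$ this inequality is trivial. Choose $\sigma_0=\sigma_0(\data)\in(0,1]$ so that the factor in front of $J_k(r_2)$ is at most $\frac12$ for $\sigma\leq\sigma_0$. We may assume that the last integral is finite. By \eqref{eq:levels},
$$
\lambda_1^\sigma\leq\left(\frac{8\kappa^2r}{r_2-r_1}\right)^{\frac{n+2}{\mathfrak d}}\lambda_0^\sigma.
$$
Since $r\leq r_1<r_2\leq2r$ were arbitrary, Lemma \ref{lem:iteration} gives
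$$
J_k(r)\leq c\lambda_0^\sigma\iint_{Q_{2r}(z_0)}f\,dz+c\iint_{Q_{2r}(z_0)}g|F|^\sigma\,dz.
$$
Letting $k\to\infty$ and dividing by $|Q_r(z_0)|$ proves \eqref{eq:est1}. Finally,
$$
f^\varepsilon\leq\left(1+\|a\|_{L^\infty(\Omega_T)}\right)\left(1+|Du|^{q\varepsilon}\right)\qquad\text{for }0<\varepsilon\leq1,
$$
so \eqref{eq:est2} follows from \eqref{eq:est1} with $\sigma=q\varepsilon$. \qed

\section{\bf Sharpness of the gap bound}\label{sec7}
In this section constants depend only on $n$ and on the exponents involved, and $A\approx A'$ means $c^{-1}A\leq A'\leq cA$. Put $\ell(s)\coloneqq\log(\mathrm e+1/s)$. For $\beta>0$ and $j\geq0$, the function $s^{-\beta}\ell(s)^{-j}$ is comparable to a decreasing function on $(0,\infty)$, and it changes by a bounded factor when $s$ is doubled.

\subsection{Densities concentrated near Cantor sets}
Let $1\leq k<n$ be an integer and $0<\beta<k$. Define $\vartheta\in(0,\frac12)$ by $\vartheta^{k-\beta}=2^{-k}$. Let $E\subset[0,1]^k$ be the $k$-fold product of the Cantor set generated by $s\mapsto\vartheta s$ and $s\mapsto1-\vartheta+\vartheta s$, and write $d_E=\operatorname{dist}(\cdot,E)$. The $j$-th generation of $E$ consists of $\vartheta^{-j(k-\beta)}$ disjoint cubes of side $\vartheta^j$. Counting these cubes gives $|E|=0$ and
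\begin{equation}\label{eq:cantor}
\begin{aligned}
|\{d_E<s\}|&\approx s^\beta&&\text{for }0<s\leq1,\\
|B_\rho(y)\cap\{d_E<s\}|&\leq c\rho^{k-\beta}s^\beta&&\text{for }0<s\leq\rho,\ y\in\mr^k.
\end{aligned}
\end{equation}
Let $\varpi\coloneqq d_E^{-\beta}\ell(d_E)^{-2}$. For $\rho\leq4n$ and $j\geq0$ we have $\ell(2^{-j}\rho)\geq c^{-1}(\ell(\rho)+j)$. Splitting according to the dyadic size of $d_E$, we obtain
\begin{equation}\label{eq:mass}
\int_{B_\rho(y)\cap\{d_E<\rho\}}\varpi\,dy'\leq c\rho^{k-\beta}\sum_{j\geq0}\ell(2^{-j}\rho)^{-2}\leq c\rho^{k-\beta}\ell(\rho)^{-1}.
\end{equation}
In particular $\varpi\in L^1_{\rm loc}(\mr^k)$. Fix $0\leq\phi\in C_0^\infty(B_1)$ with integral $1$, and define
$$
G(y,\delta)\coloneqq\int_{B_1}\varpi(y+\delta\xi)\phi(\xi)\,d\xi\qquad\text{for }y\in\mr^k,\ \delta\geq0.
$$

\begin{lemma}\label{lem:G}
Let $\rho\coloneqq d_E(y)+\delta\in(0,4n]$. Then
$$
c^{-1}\rho^{-\beta}\ell(\rho)^{-2}\leq G(y,\delta)\leq c\rho^{-\beta}\ell(\rho)^{-1},
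$$
and $G$ is Lipschitz near $(y,\delta)$ with constant at most $c\rho^{-\beta-1}$.
\end{lemma}
\begin{proof}
The lower bound follows from $d_E(y+\delta\xi)\leq\rho$. If $\delta<d_E(y)/2$, then $d_E(y+\delta\xi)\in[\rho/3,\rho]$. On this interval the function $s^{-\beta}\ell(s)^{-2}$ is at most $c\rho^{-\beta}\ell(\rho)^{-2}$, and its derivative is bounded by $c\rho^{-\beta-1}$. The remaining claims follow in this case.

Otherwise $\delta\geq\rho/3$. Near $(y,\delta)$ we then have the smooth representation
$$
G(y,\delta)=\delta^{-k}\int\varpi(y')\,\phi\left(\frac{y'-y}\delta\right)dy',
$$
which gives $G+\delta|\nabla_{(y,\delta)}G|\leq c\delta^{-k}\int_{B_\delta(y)}\varpi\,dy'$. Since $B_\delta(y)\subset B_\rho(y)\cap\{d_E<\rho\}$, we conclude by \eqref{eq:mass}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
After increasing $\gamma$ slightly, we may assume that $0<\gamma<1$ and $(1-\gamma)(p-1)<n-1$, while still $(1-\gamma)(q-p)>\alpha$. Put $\beta_1\coloneqq1-\gamma$, and choose $\beta_2$ with
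\begin{equation}\label{eq:beta}
\beta_1(p-1)<\beta_2<\min\{n-1,\ \beta_1(q-1)-\alpha\}.
\end{equation}
We use the construction above with $(k,\beta)=(1,\beta_1)$ and with $(k,\beta)=(n-1,\beta_2)$, and mark the resulting objects by the indices $1$ and $2$. For $x=(x_1,x')\in\Omega$ write
$$
d_1=d_{E_1}(x_1),\qquad d_2=d_{E_2}(x'),\qquad d=d_1+d_2,\qquad\Sigma=E_1\times E_2=\{d=0\}.
$$
On $\Omega\setminus\Sigma$ define $U_1\coloneqq G_1(x_1,d_2/2)$ and $U_2\coloneqq G_2(x',d_1/2)$. By Lemma \ref{lem:G}, these functions are locally Lipschitz, and for $i=1,2$,
\begin{equation}\label{eq:U}
c^{-1}d^{-\beta_i}\ell(d)^{-2}\leq U_i\leq cd^{-\beta_i}\ell(d)^{-1},\qquad|D\log U_i|\leq c\,\frac{\ell(d)^2}d.
\end{equation}

\emph{Step 1: the solution.} Let $\varphi(s)\coloneqq\int_0^s\varpi_1\,ds'$. By \eqref{eq:mass}, and since $\varpi_1\leq\rho^{-\beta_1}$ on $\{d_{E_1}\geq\rho\}$, the integral of $\varpi_1$ over an interval of length $\rho\leq1$ is at most $c\rho^\gamma$. So $\varphi$ is locally $\gamma$-H\"older continuous, and
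$$
u(x)\coloneqq\int\varphi\left(x_1+\tfrac12d_2\,\xi\right)\phi_1(\xi)\,d\xi
$$
belongs to $C^{0,\gamma}(\overline\Omega)$. The shears $x\mapsto(x_1+\frac12d_2\xi,x')$ with $|\xi|\leq1$ are uniformly bi-Lipschitz and preserve volume. The chain rule therefore gives $u\in W^{1,1}(\Omega)$ and
$$
Du=\int\varpi_1\left(x_1+\tfrac12d_2\,\xi\right)\left(1,\tfrac12\xi\,D_{x'}d_2\right)\phi_1(\xi)\,d\xi.
$$
In particular $D_1u=U_1$ and $|D_{x'}u|\leq U_1/2$ almost everywhere.

\emph{Step 2: the flux.} Define $b=(b_1,b')\in L^1(\Omega,\mr^n)$ by
$$
b(x)\coloneqq\int\varpi_2\left(x'+\tfrac12d_1\,\xi\right)\left(1,-\tfrac12(D_1d_1)\,\xi\right)\phi_2(\xi)\,d\xi.
$$
Then $b_1=U_2$ and $|b'|\leq U_2/2$. For $\eta\in C_0^\infty(\Omega)$, the substitution $y'=x'+\frac12d_1\xi$ gives
$$
\int_\Omega b\cdot D\eta\,dx=\iint\phi_2(\xi)\varpi_2(y')\int_\mr\frac{\partial}{\partial x_1}\Big[\eta\left(x_1,y'-\tfrac12d_1\xi\right)\Big]dx_1\,dy'\,d\xi=0.
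$$
Thus $\dv b=0$. Moreover, almost everywhere,
\begin{equation}\label{eq:angle}
|Du|\approx U_1,\qquad|b|\approx U_2,\qquad b\cdot Du\geq\tfrac34U_1U_2\geq\tfrac35|b||Du|.
\end{equation}

\emph{Step 3: the coefficient.} Put $a\coloneqq U_2U_1^{1-q}$ on $\Omega\setminus\Sigma$, and $a\coloneqq0$ on $\Sigma$. Since $\beta_1(q-1)-\beta_2>\alpha$, the bounds \eqref{eq:U} give
$$
a^{1/\alpha}\leq c\,d\,\ell(d)^{-2},\qquad|D(a^{1/\alpha})|=\alpha^{-1}a^{1/\alpha}|D\log a|\leq c\qquad\text{in }\Omega\setminus\Sigma.
$$
Hence $a^{1/\alpha}$ is Lipschitz in $\Omega$: use the second bound on segments that avoid $\Sigma$, and the first on segments that meet $\Sigma$. This implies \eqref{eq:a}, and also $a\in C^{0,\alpha}(\overline\Omega)$ if $\alpha\leq1$. Since $\beta_1(p-1)<\beta_2$, we further have $U_1^{p-1}\leq cU_2$. Therefore
\begin{equation}\label{eq:fluxsize}
|Du|^{p-1}+a|Du|^{q-1}\approx|b|,\qquad H(x,|Du|)\approx U_1U_2.
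\end{equation}

\emph{Step 4: the vector field.} Let $\mathbf e\coloneqq Du/|Du|$, $\mathbf f\coloneqq b/|b|$ and
$$
M(x)\coloneqq I-\mathbf e\otimes\mathbf e+\frac{\mathbf f\otimes\mathbf f}{\mathbf e\cdot\mathbf f}.
$$
This matrix is symmetric, and $M\mathbf e=\mathbf f$. Its quadratic form
$$
|\xi|_M^2\coloneqq M\xi\cdot\xi=|\xi|^2-(\mathbf e\cdot\xi)^2+\frac{(\mathbf f\cdot\xi)^2}{\mathbf e\cdot\mathbf f}
$$
is positive definite. The pairs of unit vectors with $\mathbf e\cdot\mathbf f\geq\frac35$ form a compact set, so \eqref{eq:angle} gives $|\xi|_M\approx|\xi|$. Let
$$
\mathcal A_0(x,\xi)\coloneqq\left(|\xi|_M^{p-2}+a(x)|\xi|_M^{q-2}\right)M\xi,\qquad\mathcal A(x,\xi)\coloneqq\frac{|b(x)|}{|\mathcal A_0(x,Du(x))|}\,\mathcal A_0(x,\xi).
$$
On the null set where this is undefined, we take the prototype. By \eqref{eq:fluxsize}, the scalar factor in $\mathcal A$ is comparable to $1$. So $\mathcal A$ satisfies \eqref{eq:structure}, and it is the $\xi$-gradient of a positive multiple of the convex function $\frac1p|\xi|_M^p+\frac aq|\xi|_M^q$. As $\mathcal A_0(x,Du)$ is a positive multiple of $b$, we have $\mathcal A(x,Du)=b$. By Step 2, $\dv\mathcal A(x,Du)=0$.

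\emph{Step 5: integrability.} Let $\theta\coloneqq\beta_1+\beta_2$. By \eqref{eq:cantor}, $|\{d<s\}|\approx s^\theta$ for $0<s\leq1$. By \eqref{eq:U} and \eqref{eq:fluxsize},
$$
c^{-1}d^{-\theta}\ell(d)^{-4}\leq H(x,|Du|)\leq cd^{-\theta}\ell(d)^{-2}.
$$
The upper bound gives
$$
\int_\Omega H(x,|Du|)\,dx\leq c+c\sum_{j\geq0}\ell(2^{-j})^{-2}<\infty,
$$
so $u$ is a weak solution in the sense of Definition \ref{def:sol}. The lower bound gives, for every $\varepsilon>0$,
$$
\int_{\{d<s\}}H(x,|Du|)^{1+\varepsilon}\,dx\geq c^{-1}s^{-\theta\varepsilon}\ell(s)^{-4(1+\varepsilon)}\longrightarrow\infty\qquad\text{as }s\to0.
$$
Since $\{d<\frac12\}\Subset\Omega$, the theorem is proved. \qed

\begin{remark}
Under the hypotheses of Theorem \ref{thm:sharp}, the estimate \eqref{eq:est2} fails even as an a priori estimate for Lipschitz solutions, and hence in the class $Du\in L^q$ used in \cite{Oh1}. To see this, take $\iota\in(0,\frac12)$ and replace the radii $d_i/2$ in the definitions of $U_1$, $U_2$, $u$ and $b$ by $(d_i+\iota)/2$. Lemma \ref{lem:G} gives \eqref{eq:U} in all of $\Omega$, with $d+\iota$ in place of $d$. Steps 1--4, with $a=U_2U_1^{1-q}$ everywhere, then hold with constants independent of $\iota$. The resulting solutions are Lipschitz, and their energies and $C^{0,\gamma}$ norms are bounded uniformly in $\iota$. However, the integral of $H(x,|Du|)^{1+\varepsilon}$ over $\{d<\iota\}$ is at least $c^{-1}\iota^{-\theta\varepsilon}\ell(\iota)^{-4(1+\varepsilon)}$, which is unbounded as $\iota\to0$.
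\end{remark}

\end{document}
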